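\documentclass[a4paper,12pt]{article}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{\indent Theorem}
\newtheorem{cor}{\indent Corollary}
\newtheorem{prop}{\indent Proposition}
\newtheorem{lem}{\indent Lemma}
\theoremstyle{definition}
\newtheorem{defn}{\indent Definition}
\theoremstyle{remark}
\newtheorem*{gex}{\indent Gaussian Example}

\newcommand{\prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bel}{\mathsf{bel}}
\newcommand{\nm}{\mathsf{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dist}{dist}

\title{Exact conditions for the validity of inferential models}
\author{Claude}
\date{Autonomous unpublished manuscript}

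\begin{document}
\maketitle

\begin{abstract}
The validity theorem of Martin and Liu says that an inferential model (IM) is calibrated for every assertion if its predictive random set is valid. For location models, this paper replaces that hypothesis by a necessary and sufficient condition, one assertion at a time. If the errors have light tails and the random set is translation-equivariant, then the IM is valid for $A$ if and only if $A$ contains the interior of an explicit convex hull. In particular, fiducial probability is valid for exactly the convex assertions, apart from null sets. The tail condition is sharp among spherical log-concave errors. For Gaussian errors we also find the exact size of the failure: on the probit scale it is monotone in the level, and its supremum is the depth of the true parameter in the hull. We then prove a precise form of Martin's conjecture that every non-linear hypothesis suffers from false confidence. It holds for fiducial probability under every positive symmetric error density and, in exponential families, for every precise method that stays away from 0 and 1 on bounded sets of data. It fails if only levels $\alpha\le1/2$ are considered.
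\end{abstract}

\section{Introduction}
\label{S:intro}

A degree of belief computed from data is of scientific use only if a false claim is unlikely to earn a high one. \citet{ml2013} called this property \emph{validity} and built the theory of inferential models (IMs) around it. They express the data in terms of the parameter and an auxiliary variable, and guess the latter with a predictive random set. Their main theorem says that if this set is valid, meaning that it catches the auxiliary variable often enough, then the resulting belief function is valid for all assertions. A second hypothesis of the theorem, that the guess never conflicts with the data, has since been removed \citep{leaf2012,cui2022}. The theory has been recast in terms of possibility measures \citep{liu2020}, shown to reproduce essentially all frequentist procedures \citep{martin2021,cui2022}, and supplied with finite-sample efficiency criteria \citep{raner2026a,raner2026b}. These developments all ask for calibration of every assertion at once.

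Much less is known about which assertions remain valid when the predictive random set is too small for the theorem to apply. The extreme case is a singleton, which gives Fisher's fiducial probability. The false confidence theorem \citep{balch2019} shows that some assertion must then fail. Certain linear assertions are safe \citep{martin2023}. In the Gaussian model, \citet{martin2024} proved that complements of convex sets, other than half-spaces, fail. He conjectured that all non-linear hypotheses are afflicted at least mildly, and posed the problem of determining exactly when, and how severely, false confidence occurs. The same quantity is studied under the name of bootstrap probability, where asymptotic expansions relate its bias to the curvature of the boundary \citep{efron1998,shimodaira2014}.

The goal of this paper is a validity theorem that does not assume a valid predictive random set and whose condition is necessary as well as sufficient. For a simple instance, let $X\sim\nm_d(\theta,I)$, and let $\Pi_x=\nm_d(x,I)$ be the fiducial distribution. We show that, for every Borel set $A$ that is neither null nor conull,
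\begin{equation}
\label{eq:intro}
\sup_{0<\alpha<1}\Bigl[\Phi^{-1}\bigl(\prob_\theta\{\Pi_X(A)\ge1-\alpha\}\bigr)-\Phi^{-1}(\alpha)\Bigr]
\end{equation}
equals the signed depth of $\theta$ in the convex hull of $A$, null sets being ignored. Validity asks that \eqref{eq:intro} be non-positive for each $\theta\notin A$, so it amounts to convexity. The same formula holds for every translation-equivariant predictive random set, with the hull modified accordingly. The resulting criterion holds for all sufficiently light-tailed errors. Sufficiency comes from a comparison with half-spaces, an idea already present in the papers of Martin just cited. The new parts are the necessity, the exact constants, and the dependence on the level.

Section~\ref{S:im} fixes notation and explains why an improvement of the validity theorem has to distinguish among assertions. Section~\ref{S:validity} proves the exact validity theorems, which solve Martin's problem in the Gaussian model where it was posed. Section~\ref{S:optimality} proves his conjecture, in a two-sided form, for a much larger class of models. It also determines when an IM can be as efficient as fiducial probability. Two examples follow in Section~\ref{S:examples}, and Section~\ref{S:discuss} records what is left open. Conditions on tails are verified in the Appendix.

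\section{Inferential models}
\label{S:im}

\subsection{Construction and validity}

An association represents the sampling model $\prob_\theta$ as $X=a(\theta,U)$, where $U$ has a known distribution. A predictive random set $\cS$ is a random subset of the range of $U$. Put $\Theta_x(\cS)=\{\theta:x=a(\theta,u)\text{ for some }u\in\cS\}$. Provided this set is almost surely non-empty, the belief in an assertion $A\subseteq\Theta$ is
\[
\bel_x(A;\cS)=\prob_\cS\{\Theta_x(\cS)\subseteq A\}.
\]

\begin{defn}
A measurable $[0,1]$-valued function $b$ of the data is \emph{calibrated at $\theta$} if
\begin{equation}
\label{eq:valid}
\prob_\theta\{b(X)\ge1-\alpha\}\le\alpha
\end{equation}
for all $\alpha\in(0,1)$. The IM is \emph{valid for $A$} if $x\mapsto\bel_x(A;\cS)$ is calibrated at every $\theta\notin A$.
\end{defn}

We often use calibration in the equivalent form
\begin{equation}
\label{eq:lower}
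\prob_\theta\{b(X)<t\}\ge t,\qquad 0<t<1.
\end{equation}
Let $Q_\cS(u)=\prob_\cS\{u\notin\cS\}$. The set $\cS$ is called \emph{valid} if $\prob\{Q_\cS(U)\ge1-\alpha\}\le\alpha$ for all $\alpha\in(0,1)$. Theorem~2 of \citet{ml2013} states that if $\cS$ is valid, and $\Theta_x(\cS)\ne\varnothing$ almost surely for each $x$, then the IM is valid for every $A$.

\subsection{Location models}

Except in Theorem~\ref{thm:precise}, we work with the association
\[
X=\theta+U,\qquad\theta\in\RR^d,
\]
where $U$ has a Lebesgue density $f$. Then $\Theta_x(\cS)=x-\cS$. Assertions are Borel sets, random sets are closed and non-empty, and all measures are completed, so the probabilities below are well defined. Throughout, $U'$ is an independent copy of $U$, and $v$ denotes a unit vector. We begin with an elementary result for arbitrary $\cS$.

\begin{prop}
\label{prop:classes}
{\rm(a)} The IM is valid for all assertions if and only if $\cS$ is valid.

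{\rm(b)} The IM is valid for all convex assertions if and only if, for every $v$, the variable $M_v=\sup_{u\in\cS}v\cdot u$ is stochastically no smaller than $v\cdot U$.
\end{prop}

\begin{proof}[\indent Proof]
Part (a) follows from the theorem of Martin and Liu and the identity $\bel_{\theta+u}(\{\theta\}^c;\cS)=Q_\cS(u)$. For (b), let $G_v$ be the continuous distribution function of $v\cdot U$. If $A$ is convex and $\theta\notin A$, then $A\subseteq\{y:v\cdot y\ge v\cdot\theta\}$ for some $v$. Hence $\bel_{\theta+u}(A;\cS)\le\prob\{M_v\le v\cdot u\}\le G_v(v\cdot u)$, and $G_v(v\cdot U)$ is uniform. Conversely, suppose $G_v(t)<1-\alpha<\prob\{M_v\le t\}$. Take $A=\{y:v\cdot y>0\}$ and $\theta=0$. The belief in $A$ exceeds $1-\alpha$ whenever $v\cdot X>t$, and this event has probability greater than $\alpha$.
\end{proof}

By part (a), the hypothesis of Martin and Liu cannot be weakened if all assertions are wanted. By part (b), it is far stronger than some assertions need. So the question to ask is for which pairs $(\cS,A)$ validity holds.

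\subsection{Equivariant predictive random sets}

Martin and Liu obtain $\cS$ by applying a set-valued map to a draw $U'$. We consider all maps that commute with translations, and allow additional randomization.

\begin{defn}
A predictive random set is \emph{equivariant} if $\cS=U'+\cK$, where $\cK$ is a non-empty random closed set independent of $U'$.
\end{defn}

Taking $\cK=\{0\}$ gives the singleton $\cS_0=\{U'\}$ and the fiducial probability $\Pi_x(A)=\bel_x(A;\cS_0)$, which is also the flat-prior posterior probability. Taking $\cK$ to be a half-space through the origin gives the sets that are optimal for one-sided assertions \citep[Theorem~4]{ml2013}. Between these lie all smearings of a draw by a fixed or random shape. For an equivariant $\cS$,
\begin{equation}
\label{eq:conv}
\bel_x(A;\cS)=(w_A*f)(x),\qquad w_A(y)=\prob\{y-\cK\subseteq A\}.
\end{equation}
For $\cS_0$, the function $w_A$ is the indicator $1_A$.

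For a measurable $w:\RR^d\to[0,1]$, let $\co(w)$ be the smallest closed convex set outside which $w=0$ almost everywhere. Let $h_w(v)=\sup\{v\cdot y:y\in\co(w)\}$, and define the \emph{depth}
\[
D(\theta;w)=\inf_v\{h_w(v)-v\cdot\theta\}.
\]
This is the distance from $\theta$ to the complement of $\co(w)$ when $\theta\in\co(w)$, and minus the distance to $\co(w)$ otherwise. It is positive if and only if $\theta\in\intr\co(w)$.

Call $A$ \emph{almost convex} if it is the union of a null set and a possibly empty open convex set. This is equivalent to $\intr\co(1_A)\subseteq A$, and every convex set qualifies. Call $A$ \emph{linear} if it contains an open half-space and is contained in the closure of that half-space.

\begin{gex}
Let $U\sim\nm_d(0,I)$; a general covariance matrix reduces to this case by a linear change of variables. Consider the shell $A=\{y:r<|y|<r'\}$, where $0<r<r'\le\infty$, and a true value with $|\theta|\le r$. Then $D(\theta;1_A)=r'-|\theta|$. The depth $D(\theta;1_{A^c})$ is infinite if $r'<\infty$, and equals $r-|\theta|$ if $r'=\infty$.
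\end{gex}

\section{Exact validity of IMs}
\label{S:validity}

\subsection{Intuition}

If $\theta$ is not interior to the hull, then a hyperplane through $\theta$ has the whole hull on one side, and the belief is bounded by a one-sided p-value. Suppose instead that $\theta$ is interior to the hull. In whatever direction a large error carries $X$, part of the assertion is then closer to $X$ than $\theta$ is. With light tails that part is far more likely than $\theta$, so the belief is very small less often than \eqref{eq:lower} requires. In the Gaussian case, isoperimetry connects this tail effect to all other levels.

\subsection{Preliminaries}

\begin{lem}
\label{lem:half}
For every $v$ and $u$,
\[
(w*f)(\theta+u)\le\prob\{v\cdot U'\ge v\cdot u-h_w(v)+v\cdot\theta\}.
\]
In particular, $w*f$ is calibrated at every $\theta\notin\intr\co(w)$.
\end{lem}

\begin{proof}[\indent Proof]
We have $(w*f)(x)=\E\,w(x-U')$, and almost surely $w(x-U')=0$ unless $v\cdot(x-U')\le h_w(v)$. This gives the bound. If $\theta\notin\intr\co(w)$, choose $v$ with $h_w(v)\le v\cdot\theta$. The bound at $u=U$ is then at most the uniform variable $1-G_v(v\cdot U)$.
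\end{proof}

\begin{lem}
\label{lem:surround}
If $\delta<D(\theta;w)$, then there are $\rho>|\delta|$ and $c>0$ such that
\[
\int_{|y|\le\rho,\ v\cdot y\ge\delta}w(\theta+y)\,dy\ge c\qquad\text{for all }v.
\]
\end{lem}

\begin{proof}[\indent Proof]
Fix $v_0$. Since $h_w(v_0)-v_0\cdot\theta>\delta$, there are $\eps,\rho_0>0$ such that $w(\theta+\cdot)$ has positive integral over $\{|y|\le\rho_0,\ v_0\cdot y\ge\delta+\eps\}$. This set lies in $\{v\cdot y\ge\delta\}$ whenever $|v-v_0|<\eps/\rho_0$. Finitely many such neighborhoods cover the unit sphere.
\end{proof}

We also need the Gaussian isoperimetric inequality \citep{borell1975,sudakov1978}. If $\prob_\theta=\nm_d(\theta,I)$, $E$ is closed, $r>0$, and $E^r=\{x:\dist(x,E)\le r\}$, then
\begin{equation}
\label{eq:iso}
\Phi^{-1}(\prob_\theta(E^r))\ge\Phi^{-1}(\prob_\theta(E))+r.
\end{equation}

\subsection{Gaussian errors}

For an IM and an assertion $A$, define the \emph{excess} at level $\alpha$ by
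\[
e_\theta(\alpha)=\Phi^{-1}\bigl(\prob_\theta\{\bel_X(A;\cS)\ge1-\alpha\}\bigr)-\Phi^{-1}(\alpha)\in[-\infty,\infty].
\]
Inequality \eqref{eq:valid} says that $e_\theta(\alpha)\le0$. The next theorem omits only the trivial cases in which the belief is identically 0 or identically 1.

\begin{thm}
\label{thm:gauss}
Let $U\sim\nm_d(0,I)$ and let $\cS$ be equivariant. Suppose that $w=w_A$ is neither almost everywhere $0$ nor almost everywhere $1$. Then the following hold for every $\theta\in\RR^d$.
\begin{enumerate}
\item[\rm(a)] The excess $e_\theta$ is non-decreasing on $(0,1)$.
\item[\rm(b)] If $w$ is almost everywhere the indicator of a half-space, then $e_\theta$ is constant. Otherwise it takes no finite value twice.
\item[\rm(c)] $\lim_{\alpha\uparrow1}e_\theta(\alpha)=D(\theta;w)$ and $\lim_{\alpha\downarrow0}e_\theta(\alpha)=-D(\theta;1-w)$.
\end{enumerate}
Consequently,
\[
\prob_\theta\{\bel_X(A;\cS)\ge1-\alpha\}\le\Phi\bigl(\Phi^{-1}(\alpha)+D(\theta;w)\bigr),\qquad0<\alpha<1,
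\]
and no smaller constant can replace $D(\theta;w)$.
\end{thm}

\begin{proof}[\indent Proof]
The function $b=w*f$ is smooth and takes values in $(0,1)$. Put $F=\Phi^{-1}\circ b$. We first show that $F$ is 1-Lipschitz. This is known \citep[cf.][]{bakry1996,salman2019}, but we need the case of equality. Fix $x$ and $v$, and let $J=1\{v\cdot U\ge-F(x)\}$. Then $\E J=b(x)=\E\,w(x+U)$ and $v\cdot\nabla b(x)=\E\{w(x+U)\,v\cdot U\}$. Writing $\varphi=\Phi'$, we get
\[
\varphi(F(x))-v\cdot\nabla b(x)=\E\bigl[\{J-w(x+U)\}\{v\cdot U+F(x)\}\bigr]\ge0,
\]
because the integrand is non-negative. Equality forces $w(x+U)=J$ almost surely. Thus $|\nabla F|\le1$, and $|\nabla F|<1$ everywhere unless $w$ is almost everywhere a half-space indicator.

Let $E_z=\{F\ge z\}$ and $G(z)=\Phi^{-1}(\prob_\theta(E_z))$. With $z=\Phi^{-1}(1-\alpha)$ we have $e_\theta(\alpha)=G(z)+z$. Since $(E_z)^r\subseteq E_{z-r}$, inequality \eqref{eq:iso} gives $G(z-r)\ge G(z)+r$. This proves (a).

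If $w$ is a half-space indicator, then $F$ is affine with unit gradient, and $e_\theta$ is constant. Suppose it is not, and that $G(z)$ is finite. If $(E_z)^r=\RR^d$, then $G(z-r)=\infty$. Otherwise the closed set $(E_z)^r$ has a boundary point $y$, and $F(y)>z-r$ because $|\nabla F|<1$. So $E_{z-r}$ contains a non-empty open set disjoint from $(E_z)^r$. In both cases $G(z-r)>G(z)+r$, which proves (b).

For (c), write $D=D(\theta;w)$. We claim that, as $t\to\infty$,
\begin{equation}
\label{eq:tail}
\Phi^{-1}(\prob_\theta\{F(X)<-t\})+t\to-D,\qquad
\Phi^{-1}(\prob_\theta\{F(X)\le-t\})+t\to-D.
\end{equation}
By Lemma~\ref{lem:half}, $F(\theta+u)\le h_w(v)-v\cdot\theta-v\cdot u$ for every $v$. Hence $\prob_\theta\{F(X)<-t\}\ge\Phi(-t-D)$, and both expressions are at least $-D$.

For the opposite bound, fix $\delta<D$ and $\eps>0$. Lemma~\ref{lem:surround}, applied with $v$ in the direction of $u$, gives
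\[
b(\theta+u)\ge c\,(2\pi)^{-d/2}e^{-|u|^2/2+\delta|u|-\rho^2/2}=c'e^{-(|u|-\delta)^2/2},
\]
where $c'>0$ does not depend on $u$. Since $\Phi(-t)\le e^{-t^2/2}$ for $t\ge0$, the event $F(\theta+u)\le-t$ implies $(|u|-\delta)^2\ge t^2+2\log c'$. For large $t$ this forces $|u|\ge t+\delta-\eps$. Also, $\prob\{|U|\ge s\}\le Cs^de^{-s^2/2}\le\Phi(-s+\eps)$ for large $s$. So both expressions in \eqref{eq:tail} are eventually at most $-\delta+2\eps$, and the claim follows.

The first expression in \eqref{eq:tail} equals $-\{G(-t)-t\}$, which gives the limit as $\alpha\uparrow1$. Replacing $w$ by $1-w$ replaces $F$ by $-F$ and turns the second expression into $G(t)+t$. This gives the limit as $\alpha\downarrow0$.
\end{proof}

\begin{cor}
\label{cor:three}
In the setting of Theorem~\ref{thm:gauss}, the levels at which $\bel_X(A;\cS)$ satisfies \eqref{eq:valid} are as follows.
\begin{enumerate}
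\item[\rm(i)] If $\theta\notin\intr\co(w)$, it holds for every $\alpha$.
\item[\rm(ii)] If $\theta\in\intr\co(w)$ and $\theta\notin\intr\co(1-w)$, it fails for every $\alpha$.
\item[\rm(iii)] If $\theta$ lies in both interiors, there is an $\alpha^\star\in(0,1)$ such that it holds for $\alpha<\alpha^\star$ and fails for $\alpha>\alpha^\star$.
\end{enumerate}
\end{cor}

\begin{proof}[\indent Proof]
Cases (i) and (iii) follow from parts (a) and (c) of the theorem. In case (ii), $e_\theta\ge0$. If $e_\theta(\alpha)=0$ for some $\alpha$, then $e_\theta$ vanishes on $(0,\alpha]$, so it vanishes identically by (b). This contradicts $D(\theta;w)>0$.
\end{proof}

For fiducial probability, case (ii) is, up to null sets, the sufficient condition for false confidence in \citet[Proposition~1]{martin2024}. So his condition characterizes failure at every level, and case (iii) describes all remaining failures.

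\begin{gex}[cont]
Use $\cS_0$ for the shell. If $r'<\infty$, the excess rises from $-\infty$ to $r'-|\theta|$. Thus even a very thin shell is invalid, although conventional levels may be unaffected. If $r'=\infty$, the excess rises from $|\theta|-r$ to $\infty$, and every level fails precisely when $|\theta|=r$.
\end{gex}

\subsection{General errors}

The criterion for validity does not depend on Gaussian structure. Let $f$ be continuous and positive. For $0<\delta<\rho$, define the continuous positive function
\[
f_{\delta,\rho}(u)=\max_v\ \min\{f(u-y):|y|\le\rho,\ v\cdot y\ge\delta\}.
\]
We say that $f$ is \emph{light-tailed} if
\begin{equation}
\label{eq:light}
\liminf_{t\downarrow0}\ t^{-1}\prob\{f_{\delta,\rho}(U)\le t\}=0\qquad\text{for all }0<\delta<\rho.
\end{equation}
Informally, a bounded step back from a large error must raise the density by a large factor.

\begin{thm}
\label{thm:light}
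Let $f$ be light-tailed and let $\cS$ be equivariant. Then the IM is valid for $A$ if and only if
\[
\intr\co(w_A)\subseteq A.
\]
Moreover, if $\theta\in\intr\co(w)$ and $\kappa>0$, then no function $b\ge\kappa\,(w*f)$ is calibrated at $\theta$.
\end{thm}

\begin{proof}[\indent Proof]
Sufficiency is Lemma~\ref{lem:half}, and necessity follows from the last statement. To prove that statement, choose $0<\delta<D(\theta;w)$. Lemma~\ref{lem:surround} gives $b(\theta+u)\ge\kappa c\,f_{\delta,\rho}(u)$ for all $u$. If $b$ were calibrated at $\theta$, then \eqref{eq:lower} would give
\[
\prob\{f_{\delta,\rho}(U)\le t\}\ge\prob_\theta\{b(X)<\kappa ct\}\ge\kappa ct
\]
for all small $t$, contrary to \eqref{eq:light}.
\end{proof}

\begin{cor}
\label{cor:convex}
Let $f$ be light-tailed.
\begin{enumerate}
\item[\rm(a)] Fiducial probability is valid for $A$ if and only if $A$ is almost convex.
\item[\rm(b)] An equivariant $\cS$ gives an IM valid for all assertions if and only if, for some $v$, it almost surely contains $\{u:v\cdot u\ge v\cdot U'\}$.
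\end{enumerate}
\end{cor}

\begin{proof}[\indent Proof]
Part (a) is the case $w_A=1_A$. For (b), take $A=\{0\}^c$, so that $w_A(y)=\prob\{y\notin\cK\}$. Validity implies that $w_A=0$ almost everywhere on some half-space $\{v\cdot y\ge0\}$. Then $\cK$ almost surely contains a countable dense subset of this half-space and, being closed, all of it. Conversely, the stated inclusion gives $Q_\cS(u)\le1-G_v(v\cdot u)$, so $\cS$ is valid.
\end{proof}

Thus the theorem of Martin and Liu applies to an equivariant set only if it contains one of their one-sided sets. Theorem~\ref{thm:light} covers all the others as well.

It remains to say which densities are light-tailed. Call $f=e^{-\psi}$ \emph{regular} if $\psi$ is continuous, is continuously differentiable outside a compact set, and satisfies
\[
\sup_{|y|\le\rho}|\nabla\psi(u+y)-\nabla\psi(u)|=o(|\nabla\psi(u)|),\qquad|u|\to\infty,
\]
for each $\rho$. Call $f$ \emph{spherical log-concave} if $f(u)=g(|u|)$, where $g=e^{-\psi_0}$ and $\psi_0:[0,\infty)\to\RR$ is convex and non-decreasing. We write $\psi_0'$ for the right derivative.

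\begin{prop}
\label{prop:tails}
{\rm(a)} A regular density with $|\nabla\psi(u)|/\log|u|\to\infty$ is light-tailed.

{\rm(b)} For a spherical log-concave density, the following are equivalent: $f$ is light-tailed; fiducial probability is valid only for almost convex assertions; and
\begin{equation}
\label{eq:threshold}
\sup_{r\ge1}\ \frac{\psi_0'(r)}{1+(d-1)\log r}=\infty.
\end{equation}
\end{prop}

The proof is in Appendix~\ref{A:light}. For example, the convexity criterion holds for $f(u)\propto e^{-|u|^p}$ with any $p>1$, and fails for $p=1$.

\section{Precision and optimality of IMs}
\label{S:optimality}

\subsection{Intuition}

Random sets larger than singletons buy validity at the price of precision, and we now ask when that price must be paid. Read one assertion at a time, Martin's conjecture would be false, since convex sets are valid. But a precise method that reports $b(x)$ for $A$ also reports $1-b(x)$ for $A^c$. We therefore read the conjecture as saying that \emph{a precise method can be valid for both $A$ and $A^c$ only if $A$ is linear}. For light tails and fiducial probability this follows from Corollary~\ref{cor:convex}. Two different arguments go considerably further.

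\subsection{An assertion and its complement}

The first argument concerns arbitrary methods. Let $\Theta\subseteq\RR^d$ be open and convex, and let $\prob_\theta$ have density $p_\theta$ with respect to a common measure on a Euclidean space. Say that the model has \emph{convex tails} if, whenever $\theta_0$ is interior to the convex hull of $\theta_1,\dots,\theta_k\in\Theta$, there are probability weights $\mu_i$ and a radius $R$ such that
\begin{equation}
\label{eq:convextails}
p_{\theta_0}(x)<\sum_{i=1}^k\mu_i\,p_{\theta_i}(x)\qquad\text{whenever }|x|\ge R\text{ and }p_{\theta_0}(x)>0.
\end{equation}
Appendix~\ref{A:convex} verifies this property for the following models:
\begin{itemize}
\item natural exponential families, with $x$ the natural statistic;
\item location models with regular $f$ and $\liminf_{|u|\to\infty}|\nabla\psi(u)|>0$;
\item location models on the line with $f>0$, if each tail of $f$ is eventually strictly convex or eventually log-concave.
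\end{itemize}
Comparing densities far out in the sample space is a classical device in testing theory \citep{birnbaum1955,stein1956}.

\begin{thm}
\label{thm:precise}
Suppose the model has convex tails and $\varnothing\ne A\subsetneq\Theta$. Let $b$ be bounded away from $0$ and $1$ on bounded sets of data. If $b$ is calibrated at every $\theta\in\Theta\setminus A$, and $1-b$ is calibrated at every $\theta\in A$, then $A$ is the intersection of $\Theta$ with a linear set.
\end{thm}

\begin{proof}[\indent Proof]
Let $O_1$ and $O_2$ be the interiors of the convex hulls of $A$ and $\Theta\setminus A$. Suppose $\theta_0\in O_1\setminus A$. Then $\theta_0$ is interior to the hull of finitely many points $\theta_i\in A$. For small $t>0$, the set $E=\{b<t\}$ lies in $\{|x|\ge R\}$. By \eqref{eq:lower}, $\prob_{\theta_0}(E)\ge t$, while calibration of $1-b$ gives $\prob_{\theta_i}(E)\le t$. Integrating \eqref{eq:convextails} over $E$ yields
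\[
t\le\prob_{\theta_0}(E)<\sum_i\mu_i\prob_{\theta_i}(E)\le t,
\]
a contradiction. Hence $O_1\subseteq A$, and by symmetry $O_2\subseteq\Theta\setminus A$.

If $O_1$ were empty, then $A$ would lie in a hyperplane, so $O_2=\Theta$ and $A=\varnothing$. Thus $O_1$, and likewise $O_2$, is non-empty. A hyperplane separates these disjoint convex sets. Their closures contain $A$ and $\Theta\setminus A$, respectively, which proves the claim.
\end{proof}

The theorem applies to fiducial probability in the location models listed above, because $1_A*f$ is continuous with values in $(0,1)$ when neither $A$ nor $A^c$ is null. (If one of them is null and non-empty, the other has fiducial probability 1 and is invalid.)

\begin{gex}[cont]
Take any prior that charges both $A$ and $A^c$ and gives a proper posterior for all $x$. The posterior probability of $A$ is continuous in $x$ and lies in $(0,1)$. So no choice of prior protects both sides of a non-linear assertion. The restriction on $b$ cannot be dropped. For $A=\{|\theta|>r\}$, the non-central chi-square confidence distribution \citep[see][]{cunen2020} is valid for both $A$ and $A^c$, but it gives $A$ zero confidence at $x=0$.
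\end{gex}

The second argument is specific to fiducial probability, and it needs no smoothness or tail condition. It uses a probabilistic form of the fact that a triangular set is determined by its two marginals; compare \citet{lorentz1949} and \citet{diaconis2008}.

\begin{thm}
\label{thm:symmetric}
In the location model, suppose $f(u)=f(-u)>0$ for almost every $u$, and let $\varnothing\ne A\ne\RR^d$. Then fiducial probability is valid for both $A$ and $A^c$ if and only if $A$ is linear.
\end{thm}

\begin{proof}[\indent Proof]
Put $b=1_A*f$. If $A$ agrees almost everywhere with $\{v\cdot y>h\}$, then $b(x)=G_v(v\cdot x-h)$, where $G_v$ is continuous and strictly increasing. So $b$ is calibrated at $\theta$ exactly when $v\cdot\theta\le h$, and $1-b$ exactly when $v\cdot\theta\ge h$. It therefore suffices to show that validity for both sides makes $A$ almost everywhere a half-space. As noted above, neither side is null.

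Translate $A$ so that $0$ is one of its boundary points. For each Borel set $E$, the map $\theta\mapsto\prob_\theta(E)$ is continuous. Hence both $b$ and $1-b$ are calibrated at $0$, which means that $b(U)$ is uniform on $(0,1)$. Put
\[
V=b(U),\qquad V'=b(U'),\qquad I=1_A(U+U').
\]
Symmetry of $f$ gives $\E(I\mid U)=V$ and $\E(I\mid U')=V'$. Since $V$ and $V'$ are independent and uniform,
\[
\E\{I\,(V+V'-1)\}=\tfrac13+\tfrac13-\tfrac12=\tfrac16=\E(V+V'-1)_+ .
\]
But $I\,(V+V'-1)\le(V+V'-1)_+$ pointwise, and $V+V'\ne1$ almost surely. So $I=1\{V+V'>1\}$ almost surely. As $f>0$, it follows that for almost every $u$ the set $A-u$ agrees almost everywhere with $\{y:b(y)>1-b(u)\}$. These last sets are nested.

Let $\Gamma$ be the set of $c$ for which $(A+c)\setminus A$ is null. It is closed under addition. It is also topologically closed, by continuity of translation in $L^1_{\rm loc}$. The nesting shows that $\Gamma\cup(-\Gamma)$ has full measure, so $\Gamma\cup(-\Gamma)=\RR^d$. If $c\in\Gamma$, then $c/2\in\Gamma$, since otherwise $-c/2\in\Gamma$ and $c/2=c+(-c/2)\in\Gamma$. Thus $\Gamma$ is a closed convex cone. It is not $\RR^d$, because $1_A$ is not almost everywhere constant. So $\Gamma\subseteq\{v\cdot c\ge0\}$ for some $v$, and $\Gamma\cup(-\Gamma)=\RR^d$ forces equality.

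Every mollification of $1_A$ is therefore a non-decreasing function of $v\cdot y$. Passing to the limit, the same is true of $1_A$ almost everywhere. Hence $A$ is almost everywhere a half-space.
\end{proof}

For Gaussian errors, one level on each side is already enough.

\begin{cor}
\label{cor:levels}
Let $U\sim\nm_d(0,I)$ and $\varnothing\ne A\ne\RR^d$. Suppose that $\Pi_x(A)$ satisfies \eqref{eq:valid} at level $\alpha_1$ for all $\theta\notin A$, and that $\Pi_x(A^c)$ satisfies it at level $\alpha_2$ for all $\theta\in A$, where $\alpha_1,\alpha_2\in(0,1)$. If $\alpha_1+\alpha_2>1$, then $A$ is almost everywhere a half-space.
\end{cor}

\begin{proof}[\indent Proof]
Again neither side is null, and both inequalities hold at a boundary point $\theta$ of $A$. The first says that $e_\theta(\alpha_1)\le0$. The second gives $\prob_\theta\{\Pi_X(A)\ge\alpha_2\}\ge1-\alpha_2$, so $e_\theta(1-\alpha_2)\ge0$. Since $1-\alpha_2<\alpha_1$, Theorem~\ref{thm:gauss}(a) makes both values zero, and Theorem~\ref{thm:gauss}(b) applies.
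\end{proof}

Section~\ref{SS:sign} shows that the conclusion fails for $\alpha_1=\alpha_2=1/2$.

\subsection{Relative efficiency}

\citet{ml2013} measure efficiency by the ratio $R_A(x;\cS)=\bel_x(A;\cS)/\Pi_x(A)$. They show that it is at most 1 for valid $\cS$, and that 1 is attained for one-sided assertions. \citet{cui2022} show that 1 can be attained at any single $x$ for any $A$. Uniformly in $x$, there is a zero--one law. Here $\cS$ need not be equivariant.

\begin{thm}
\label{thm:efficiency}
Let $f$ be spherical log-concave and satisfy \eqref{eq:threshold}, and let $A$ have positive measure.
\begin{enumerate}
\item[\rm(a)] Some $\cS$ whose IM is valid for $A$ has $\inf_xR_A(x;\cS)>0$ if and only if $A$ is almost convex.
\item[\rm(b)] Some valid $\cS$ has $\inf_xR_A(x;\cS)>0$ if and only if $A=\RR^d$ or $A$ is the union of an open half-space and a null set.
\end{enumerate}
In either part, when the condition holds, $\cS$ can be chosen with $R_A\equiv1$.
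\end{thm}

\begin{proof}[\indent Proof]
Part (a) follows from the last statement of Theorem~\ref{thm:light}, with $\cS_0$ attaining the value 1. In (b), the case $A=\RR^d$ is trivial. If $A$ is the union of $\{v\cdot y>h\}$ and a null set, then the valid set $\{u:v\cdot u\le v\cdot U'\}$ has $R_A\equiv1$.

Conversely, let $\cS$ be valid with $R_A\ge\kappa>0$. By (a), $A$ is the union of a null set and a non-empty open convex set $O$. Suppose that $O$ is neither $\RR^d$ nor a half-space. Then $O\subseteq\{y:n_i\cdot y>a_i\}$ for $i=1,2$, with distinct unit vectors $n_1$ and $n_2$. Put $s=|n_1+n_2|/2<1$. Fix a ball in $O$ with center $y_0$, and put $K_0=1+\max_i(n_i\cdot y_0-a_i)$.

Given $u$, choose $i$ with $n_i\cdot u\ge-s|u|$, and let $\theta'=y_0-u-(s|u|+K_0)n_i$. Then $n_i\cdot\theta'\le a_i-1$. So the open unit ball about $\theta'$ misses $O$ and contains a point $\theta\notin A$. The point $x=\theta+u$ is within $s|u|+K_0+1$ of $y_0$. Therefore
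\[
\Pi_x(A)\ge c\,g(s|u|+K),
\]
for constants $c,K>0$ not depending on $u$. We may enlarge $K$ so that $\psi_0'(K)>0$. Since $x-u\notin A$, the event $x-\cS\subseteq A$ implies $u\notin\cS$. Hence $Q_\cS(u)\ge\bel_x(A;\cS)\ge\kappa c\,g(s|u|+K)$, and
\[
\E\{1/Q_\cS(U)\}\le\frac1{\kappa c}\int\frac{g(|u|)}{g(s|u|+K)}\,du<\infty.
\]
The integral is finite because, for large $|u|$, the integrand is at most $\exp[-\psi_0'(K)\{(1-s)|u|-K\}]$. But validity of $\cS$ gives $\prob\{Q_\cS(U)<t\}\ge t$ for $0<t<1$, so the expectation is infinite. This contradiction completes the proof.
\end{proof}

So for a convex assertion such as a ball or an orthant, the singleton is valid with relative efficiency 1, whereas every set covered by the original validity theorem has worst-case relative efficiency 0.

\section{Two more examples}
\label{S:examples}

\subsection{A sign-agreement problem}
\label{SS:sign}

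Let $X\sim\nm_d(\theta,I)$ with $d\ge2$. The assertion $A=\{\theta:\theta_1\theta_2>0\}$ says that two effects have the same sign. Its fiducial probability is
\[
\Pi_x(A)=\tfrac12+\tfrac12\{2\Phi(x_1)-1\}\{2\Phi(x_2)-1\}.
\]
This is at least $1/2$ exactly when $x_1x_2\ge0$, an event whose $\prob_\theta$-probability is $\Pi_\theta(A)$. For $\theta\notin A$ that probability is at most $1/2$, so \eqref{eq:valid} holds at level $1/2$. The same argument applies to $A^c$. By Theorem~\ref{thm:gauss}(a), both $A$ and $A^c$ satisfy \eqref{eq:valid} at every level $\alpha\le1/2$.

This non-linear hypothesis is therefore free of false confidence, in both directions, at all conventional levels. On the other hand, both hulls are $\RR^d$, so every $\theta$ falls under case (iii) of Corollary~\ref{cor:three}. On the boundary of $A$ we have $e_\theta(1/2)=0$, and every level above $1/2$ fails.

\subsection{A nested random set in high dimension}

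In the same model, a ball centered at the origin is a valid predictive random set only if its radius is stochastically at least $|U|$, which is of order $\sqrt d$. Consider instead the nested, non-equivariant set
\[
\cS_c=\{u:|u|\le(Z+c)_+\},\qquad Z\sim\nm(0,1),
\]
where $c\in\RR$ is fixed. For an open assertion $A\ne\RR^d$, the belief is $\Phi(\dist(x,A^c)-c)$ when $x\in A$, and zero otherwise. This IM is valid for $A$ if and only if
\begin{equation}
\label{eq:mass}
\prob_\theta\{X\notin A\}\ge\Phi(-c)\qquad\text{for all }\theta\notin A.
\end{equation}
Indeed, when $1-\alpha\le\Phi(-c)$, the event in \eqref{eq:valid} is $\{X\in A\}$. So \eqref{eq:mass} is equivalent to validity at these levels. When $1-\alpha=\Phi(r-c)$ with $r>0$, the event is $\{\dist(X,A^c)\ge r\}$. By \eqref{eq:iso} and \eqref{eq:mass}, it has probability at most $1-\Phi(r-c)=\alpha$.

For the sign-agreement assertion, \eqref{eq:mass} holds with $c=0$. A ball of radius $Z_+$ thus gives validity at all levels and in every dimension.

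\section{Discussion}
\label{S:discuss}

In light-tailed location models, the validity of an equivariant IM is decided by a convex hull. In the Gaussian model, two hulls determine the best constant bounds on the excess, and whether validity holds at all levels, at none, or only below a threshold. The examples show that this distinction matters. An assertion may fail the definition only at levels that no one would use, or it may fail at all of them.

These results have limits. The theorem of Martin and Liu holds for arbitrary associations, whereas the exact criteria here are for location models. Within those models, the criteria for individual assertions cover equivariant sets and the balls $\cS_c$. For a completely arbitrary $\cS$ we have only Proposition~\ref{prop:classes} and Theorems~\ref{thm:precise} and~\ref{thm:efficiency}.

We have also not proved the two-sided conjecture for every location model. Some support condition is needed. If $U$ is uniform on $(-1,1)$, then fiducial probability is valid for both $A=\bigcup_{k\in\mathbb Z}(8k,8k+4]$ and its complement, since within distance 2 of any $\theta$ the set $A$ agrees almost everywhere with a half-line. Among positive densities, the cases left open are asymmetric and lack convex tails; skewed heavy-tailed errors in two or more dimensions are the main example.

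\appendix

\section{Details on the tail conditions}

\subsection{Proof of Proposition~\ref{prop:tails}}
\label{A:light}

For (a), fix $0<\delta<\rho$ and take $v=\nabla\psi(u)/|\nabla\psi(u)|$. Uniformly over $|y|\le\rho$ with $v\cdot y\ge\delta$,
\[
\psi(u)-\psi(u-y)=\int_0^1y\cdot\nabla\psi(u-sy)\,ds\ge\{\delta-o(1)\}|\nabla\psi(u)|\ge(d+1)\log|u|
\]
for large $|u|$. So $f/f_{\delta,\rho}$ is integrable, that is, $\E\{1/f_{\delta,\rho}(U)\}<\infty$. Dominated convergence then gives
\[
t^{-1}\prob\{f_{\delta,\rho}(U)\le t\}\le\E\bigl[1\{f_{\delta,\rho}(U)\le t\}/f_{\delta,\rho}(U)\bigr]\to0.
\]

For (b), note that integrability makes $\psi_0'$ eventually positive. Suppose first that \eqref{eq:threshold} holds. If $|u|\ge\rho^2/\delta$, $v=u/|u|$, $|y|\le\rho$ and $v\cdot y\ge\delta$, then $|u-y|^2\le|u|^2-\delta|u|$. Hence $f_{\delta,\rho}(u)\ge g(|u|-\delta/2)$ for such $u$, while $f_{\delta,\rho}$ is bounded below for the remaining $u$. For large $r$ and $t=g(r-\delta/2)$, it follows that
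\[
\prob\{f_{\delta,\rho}(U)\le t\}\le\prob\{|U|\ge r\}\le Cr^{d-1}g(r)\le Cr^{d-1}e^{-(\delta/2)\psi_0'(r-\delta/2)}\,t .
\]
The middle inequality holds because $g(r+s)\le g(r)e^{-\lambda s}$ for some fixed $\lambda>0$ and all large $r$. By \eqref{eq:threshold}, the factor multiplying $t$ tends to zero along a sequence $r\to\infty$. So $f$ is light-tailed, and Corollary~\ref{cor:convex}(a) gives the second property.

It remains to find a valid assertion that is not almost convex when the supremum in \eqref{eq:threshold} is some $M<\infty$. Put $L(r)=1+(d-1)\log(r+2)$, so that $\psi_0'\le ML(r)$ on $[0,r+1]$. With $\eta=1/(4M)$,
\[
g((r-2\eta)_+)\le e^{L(r)/2}g(r)=e^{1/2}(r+2)^{(d-1)/2}g(r).
\]
Let $T(r)=\prob\{|U|>r\}$. Integrating over the shell $r<|u|<r+1/L(r)$, on which $f\ge e^{-M}g(r)$, gives
\[
T(r)\ge c\,(r+2)^{d-1}g(r)/L(r),\qquad r\ge0,
\]
for some $c>0$. Since $L(r)/(r+2)^{(d-1)/2}$ is bounded, there is a constant $C$ with $g((r-2\eta)_+)\le C\,T(r)$ for all $r\ge0$.

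Now let $A$ be any Borel subset of $\{|y|<\eta\}$ with measure at most $1/C$. If $|\theta|\ge\eta$, then $\Pi_x(A)$ is calibrated at $\theta$ by Lemma~\ref{lem:half}. If $|\theta|<\eta$, then
\[
\Pi_{\theta+U}(A)\le C^{-1}g((|U|-2\eta)_+)\le T(|U|),
\]
and $T(|U|)$ is uniform. So fiducial probability is valid for $A$. A union of two small balls with disjoint closures is such a set, and it is not almost convex.\qed

\subsection{Models with convex tails}
\label{A:convex}

Let $\theta_0$ be interior to the hull of $\theta_1,\dots,\theta_k$, and put $y_i=\theta_i-\theta_0$. There are positive probability weights $\mu_i$ with $\sum_i\mu_iy_i=0$. There is also a $\delta>0$ with $\max_iy_i\cdot z\ge\delta|z|$ for all $z$.

In a natural exponential family, $p_{\theta_i}(x)/p_{\theta_0}(x)$ is a positive constant times $e^{y_i\cdot x}$. So $\sum_i\mu_ip_{\theta_i}/p_{\theta_0}\to\infty$ as $|x|\to\infty$, and \eqref{eq:convextails} holds.

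In a location model with regular $f$, write $z=\nabla\psi(x-\theta_0)$. Then
\[
\sum_i\mu_i\,\frac{f(x-\theta_i)}{f(x-\theta_0)}=\sum_i\mu_i\,e^{y_i\cdot z+o(|z|)},\qquad|x|\to\infty.
\]
If $\liminf|\nabla\psi|>0$, every sequence $|x|\to\infty$ has a subsequence along which either $|z|\to\infty$ or $z\to z_0\ne0$. In the first case the sum tends to infinity. In the second it tends to $\sum_i\mu_ie^{y_i\cdot z_0}$, which exceeds 1 by strict convexity of the exponential. Hence the sum exceeds 1 for all large $|x|$.

On the line, the two tails can be treated separately with the same weights. In a strictly convex tail, \eqref{eq:convextails} is Jensen's inequality. In a log-concave tail, the slope of $-\log f$ is monotone and has a non-zero limit, possibly infinite, so the same two cases apply.

\begin{thebibliography}{99}

\bibitem[Bakry and Ledoux(1996)]{bakry1996}
Bakry, D. and Ledoux, M. (1996). L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.}, 123, 259--281.

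\bibitem[Balch et~al.(2019)]{balch2019}
Balch, M.~S., Martin, R., and Ferson, S. (2019). Satellite conjunction analysis and the false confidence theorem. \emph{Proc. R. Soc. A}, 475, 20180565.

\bibitem[Birnbaum(1955)]{birnbaum1955}
Birnbaum, A. (1955). Characterizations of complete classes of tests of some multiparametric hypotheses, with applications to likelihood ratio tests. \emph{Ann. Math. Statist.}, 26, 21--36.

\bibitem[Borell(1975)]{borell1975}
Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.}, 30, 207--216.

\bibitem[Cui and Hannig(2022)]{cui2022}
Cui, Y. and Hannig, J. (2022). Demystifying inferential models: A fiducial perspective. arXiv:2205.05612.

\bibitem[Cunen et~al.(2020)]{cunen2020}
Cunen, C., Hjort, N.~L., and Schweder, T. (2020). Confidence in confidence distributions! \emph{Proc. R. Soc. A}, 476, 20190781.

\bibitem[Diaconis et~al.(2008)]{diaconis2008}
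Diaconis, P., Holmes, S., and Janson, S. (2008). Threshold graph limits and random threshold graphs. \emph{Internet Math.}, 5, 267--320.

\bibitem[Efron and Tibshirani(1998)]{efron1998}
Efron, B. and Tibshirani, R. (1998). The problem of regions. \emph{Ann. Statist.}, 26, 1687--1718.

\bibitem[Ermini~Leaf and Liu(2012)]{leaf2012}
Ermini Leaf, D. and Liu, C. (2012). Inference about constrained parameters using the elastic belief method. \emph{Internat. J. Approx. Reason.}, 53, 709--727.

\bibitem[Liu and Martin(2020)]{liu2020}
Liu, C. and Martin, R. (2020). Inferential models and possibility measures. arXiv:2008.06874.

\bibitem[Lorentz(1949)]{lorentz1949}
Lorentz, G.~G. (1949). A problem of plane measure. \emph{Amer. J. Math.}, 71, 417--426.

\bibitem[Martin(2021)]{martin2021}
Martin, R. (2021). An imprecise-probabilistic characterization of frequentist statistical inference. arXiv:2112.10904.

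\bibitem[Martin(2023)]{martin2023}
Martin, R. (2023). Fiducial inference viewed through a possibility-theoretic inferential model lens. In \emph{Proceedings of ISIPTA 2023}.

\bibitem[Martin(2024)]{martin2024}
Martin, R. (2024). Which statistical hypotheses are afflicted with false confidence? arXiv:2404.16228.

\bibitem[Martin and Liu(2013)]{ml2013}
Martin, R. and Liu, C. (2013). Inferential models: A framework for prior-free posterior probabilistic inference. \emph{J. Amer. Statist. Assoc.}, 108, 301--313. With corrections at arXiv:1206.4091.

\bibitem[Raner(2026a)]{raner2026a}
Raner, M. (2026a). Efficiency of valid inferential models: Choquet-risk optimal possibility measures, and direct comparisons. arXiv:2606.30229.

\bibitem[Raner(2026b)]{raner2026b}
Raner, M. (2026b). Efficient inferential models and their fiducial connections. arXiv:2611.32930.

\bibitem[Salman et~al.(2019)]{salman2019}
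Salman, H., et~al. (2019). Provably robust deep learning via adversarially trained smoothed classifiers. In \emph{Advances in Neural Information Processing Systems}, 32.

\bibitem[Shimodaira(2014)]{shimodaira2014}
Shimodaira, H. (2014). Higher-order accuracy of multiscale-double bootstrap for testing regions. \emph{J. Multivariate Anal.}, 130, 208--223.

\bibitem[Stein(1956)]{stein1956}
Stein, C. (1956). The admissibility of Hotelling's $T^2$-test. \emph{Ann. Math. Statist.}, 27, 616--623.

\bibitem[Sudakov and Tsirel'son(1978)]{sudakov1978}
Sudakov, V.~N. and Tsirel'son, B.~S. (1978). Extremal properties of half-spaces for spherically invariant measures. \emph{J. Soviet Math.}, 9, 9--18.

\end{thebibliography}

\end{document}
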